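# Parity dependence of the localisation length in the chiral classes

Claude

*Autonomous unpublished manuscript*

**Keywords:** Anderson localisation, chiral symmetry, Lyapunov exponents, nonlinear sigma model

## 1. Chiral symmetry and odd cylinders

In the early 1990s Gade and Wegner [1,2] found that the band-centre conductivity of a 2D system with chiral symmetry has no perturbative corrections. The band centre is thus described by a line of critical points. On a lattice the symmetry requires two sublattices. A cylinder of odd circumference is a special case, because it has them locally but not globally.

Asada, Slevin and Ohtsuki [3] measured the effect of this in the SU(2) model. At the band centre the ratio $\Lambda$ of the localisation length to the width $L$ tends to a constant. For even $L$ they obtained $\Lambda_e=1.381\pm0.002$ with periodic boundary conditions (PBC) and $1.39\pm0.01$ with fixed ones (FBC). For odd $L$ and PBC they obtained $\Lambda_o=4.48\pm0.03$.

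Let $\gamma_1<\gamma_2<\cdots$ be the distinct positive Lyapunov exponents and put $z_j=L\gamma_j$, so that $\Lambda=1/z_1$. Equally spaced exponents are known from the theory of weakly disordered wires [4,5] and from simulations of bipartite 2D lattices [6,7]. The closest work on odd cylinders is that of Markoš and Schweitzer. They found the empirical rule

$$z_j=(j-\tfrac12)/\Lambda_e \tag{1}$$

for the random flux model [7], and later reported it for real hopping [8]. They left open whether the observed independence of $L$ is a finite size effect [7]. Applied to the SU(2) model, (1) would give $\Lambda_o=2.76$. I know of no theory of the measured value.

Here I calculate the spectrum of the odd cylinder in all three chiral classes. Let $\beta=1,2,4$ for the orthogonal, unitary and symplectic class, and put $r=\beta-2$. To all orders of perturbation theory, the $z_j$ are independent of $L$ and are universal functions of $\Lambda_e$. To two loops they satisfy

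$$\boxed{\;\beta\Lambda_e z_j+\frac r2\,\varphi(2\kappa z_j)=\beta\left(j-\frac12\right)+O(\Lambda_e^{-2})\;} \tag{2}$$

where

$$\varphi(\eta)=\sum_{l\in\mathbb Z}\frac{(-1)^l\,\eta}{\sqrt{\eta^2+\pi^2l^2}},\qquad \kappa=1+\frac{r}{\pi\beta\Lambda_e}.$$

The error is taken at fixed $z_j$ and vanishes linearly as $z_j\to0$. In particular,

$$\boxed{\;\Lambda_o=\beta\Lambda_e-\frac{2\ln2}{\pi}\,r-\frac{2\ln 2}{\pi^2}\,\frac{r^2}{\beta\Lambda_e}+O(\Lambda_e^{-2}).\;} \tag{3}$$

For the SU(2) model this gives $\Lambda_o=4.54$, with no adjustable parameter.

The derivation is a loop expansion of the replica sigma model, not a mathematical theorem about the lattice Hamiltonian. It applies to the critical metal at large $L$. Nonperturbative effects, such as the vortices of ref. [9], are omitted.

## 2. The twisted sigma model

Consider nearest neighbour hopping on the square lattice at $E=0$, with $x$ along the strip and $y$ across it. The amplitudes $U_{ik}=\overline{U_{ki}}$ lie in $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, of real dimension $\beta$. They are independent, and the ensemble has all the symmetries of the lattice. In the SU(2) model they are uniformly distributed unit quaternions. Below, $\operatorname{tr}$ is the real part of the trace, $\langle M,M'\rangle=\operatorname{tr}M^\dagger M'$ and $|M|^2=\langle M,M\rangle$.

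Introduce $p$ retarded and $p$ advanced bosonic replicas, $\psi_i\in\mathbb F^n$ with $n=2p$. Their weight is

$$\exp\Big[\mathrm i\sum_{\langle i,k\rangle}\operatorname{Re}\big(\psi_i^\dagger J\psi_kU_{ki}\big)\Big].$$

The matrix $J$ has signature $(p,p)$, and I choose the basis in which $J=\sigma_1\otimes1_p$.

Put $\chi=J\psi$ on sublattice B. The weight is then invariant under $\psi\to g\psi$ on A and $\chi\to(g^\dagger)^{-1}\chi$ on B, for any $g\in GL(n,\mathbb F)$. The Goldstone field is a positive Hermitian matrix $P$. It is proportional to the coarse grained $\psi\psi^\dagger$ on A, while $P^{-1}$ is proportional to $\chi\chi^\dagger$ on B. Its action is [1,2,10]

$$S=\int d^2x\left[\frac1{8t}\operatorname{tr}(P^{-1}\partial_\mu P)^2+\frac c8\big(\operatorname{tr}P^{-1}\partial_\mu P\big)^2\right]. \tag{4}$$

A bulk term linear in $\operatorname{tr}P^{-1}\partial_\mu P$ is forbidden, because a translation by one site reverses its sign.

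If $P=e^{2\theta}\hat P$ with $\det\hat P=1$, then $\theta$ is a free field of stiffness $n(1+ntc)/t$, decoupled from $\hat P$. The running Gade coupling $c$ enters nowhere else. The renormalisation of $t$ is proportional to $n$ at every order [1].

Now unroll a cylinder of odd circumference. The points $(x,y)$ and $(x,y+L)$ carry the same $\psi$ but opposite sublattice labels. Therefore

$$P(x,y+L)=J\,P(x,y)^{-1}J. \tag{5}$$

The $y$-independent solutions form the space $U(p,p;\mathbb F)/U(p;\mathbb F)^2$. This is the target space of the standard Wigner–Dyson class with the same $\beta$.

To extract the exponents I use the known pure scaling operators and their relation to Lyapunov exponents [10,11]. Let $P_k$ be the $k$th leading principal minor of $P$, with $P_0=1$. It represents the Gram determinant, on $k$ nearby sites, of the waves injected by a lead. At distance $x$ from the lead that determinant typically decays as $e^{-2(\gamma_1+\dots+\gamma_k)x}$. Hence

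$$\Big\langle\prod_k(P_k/P_{k-1})^{q_k/2}\Big\rangle\sim e^{-\mathcal Ex},\qquad \gamma_j=\frac{\partial\mathcal E}{\partial q_j}\Big|_{q=0,\;n=0}. \tag{6}$$

The modes that vary with $y$ can be integrated out, as in Lüscher's finite volume method [12]. At each order in $t$ this leaves an invariant differential operator on the space of constant modes. By the Harish-Chandra isomorphism [13], its eigenvalue $\mathcal E$ is a Weyl invariant polynomial in $\nu=q+\rho$, where $\rho$ is half the sum of the positive roots.

For a bipartite strip the roots are $a_i-a_j$, with multiplicity $\beta$. For the odd cylinder they are $a_i\pm a_j$, with multiplicity $\beta$, and $2a_i$, with multiplicity $\beta-1$. Thus

$$\rho_j=\begin{cases}\beta(n+1-2j)/2,& j\le n\quad\text{(bipartite)},\\ \beta(p-j)+\beta-1,& j\le p\quad\text{(odd cylinder)}.\end{cases} \tag{7}$$

In terms of the power sums $\sum_j\nu_j^k$ we can write

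$$\mathcal E=\text{const}+\sum_je(\nu_j)+(\text{products of two or more power sums}), \tag{8}$$

with coefficients regular at $n=0$. On the odd cylinder $e$ is even. Every power sum of $\rho$ is a polynomial in $n$ that vanishes at $n=0$. The products therefore drop out of (6), leaving

$$\gamma_j=e'(\rho_j)\qquad(n=0). \tag{9}$$

## 3. Results to all orders

Consider first a bipartite strip, with either boundary condition. The free field $\theta$ contributes

$$-\frac{t\,(\sum_i\nu_i)^2}{2Ln(1+ntc)}$$

to $\mathcal E$. The contribution of $\hat P$ is unchanged by a common shift of the $\nu_i$. Fixed edges may also generate a term proportional to $\int dx\,\partial_x\theta$ [14], which shifts all exponents equally. Leaving this term aside,

$$\sum_i\frac{\partial\mathcal E}{\partial\nu_i}=-\frac{t\sum_i\nu_i}{L(1+ntc)}.$$

Differentiate with respect to $\nu_j$ and set $\nu=\rho$, $n=0$. Each product in (8) retains either a power sum or a factor $n$, and vanishes. This gives $e''=-t/L$.

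Solutions supported on sublattice A have $L$ exponents, counted over $\mathbb F$. Equation (9) gives the decaying ones. The components $\rho_{n+1-j}=-\rho_j$ correspond to minors of $P^{-1}$ and give the growing ones. The exponents near zero thus form a ladder of spacing $\beta t/L$.

Current conservation makes the exponents on B the negatives of those on A. A translation along the strip exchanges A and B, so the spectrum on A is symmetric about zero. It contains zero exactly when $L$ is odd, which is the known divergence for odd $L$ and FBC [4]. For even $L$,

$$z_j=\beta t\left(j-\tfrac12\right),\qquad \Lambda_e=\frac2{\beta t}. \tag{10}$$

This explains why PBC and FBC give the same $\Lambda_e$. It also fixes $t$ in terms of a measured quantity.

Now consider the odd cylinder. Ultraviolet divergences are local, so the twist (5) does not change them, and $t$ needs no counterterm at $n=0$. The coupling $c$ affects only $\theta$. This field is now antiperiodic and has no constant mode, so it cannot affect the decay rate in (6). It follows that $Le(\nu)$ depends on neither $c$ nor the cutoff, and hence not on $L$. By (9) and (10), each $z_j$ depends only on $j$, $\beta$ and $\Lambda_e$.

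## 4. Free energy of the odd cylinder

To find $e$, put $\Gamma=\sigma_3\otimes1_p$ and fix $P=1$ and $P=e^{2a\ell\Gamma}$ at the ends of a cylinder of length $\ell\to\infty$, with $a>0$. Write the free energy per unit length as $F=pf(a)+O(p^2)$.

Spherical functions at this separation are combinations of exponentials $\exp[a\ell\sum_j(\nu_j-\rho_j)]$, up to powers of $\ell$ [13]. The spectral integral for the propagator is dominated by a saddle point, so $F$ is the stationary value of $\mathcal E-a\sum_j(\nu_j-\rho_j)$. At the saddle all $\nu_j$ are equal, and (7) gives $\sum_j\rho_j=pr/2+O(p^2)$. Hence

$$e'(\nu)=a,\qquad f'(a)=\frac r2-\nu. \tag{11}$$

Setting $\nu=\rho_j$ at $p=0$ and using (9), we obtain the quantisation condition

$$f'(\gamma_j)=\beta\left(j-\tfrac12\right). \tag{12}$$

I calculate $f$ in powers of $t$ at fixed $aL$, dropping terms independent of $a$. This determines $e$ at fixed $t\nu$, which is a rearrangement of the power series in (8). Equation (12) can therefore be used down to $j=1$.

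**Vertices.** Write $P=e^{xv}e^{2\xi}e^{xv}$, with $v=a\Gamma$ and $\xi$ Hermitian. The twist becomes $\xi(y+L)=-J\xi(y)J$. We may set $c=0$. The Lagrangian is given by

$$2t\mathcal L=\Big|\cosh(\operatorname{ad}\xi)\,v\,\delta_{\mu x}+\frac{\sinh\operatorname{ad}\xi}{\operatorname{ad}\xi}\,\partial_\mu\xi\Big|^2.$$

Up to a total derivative and terms of fifth order, this is

$$\begin{aligned}2t\mathcal L={}&|v|^2+|\partial_\mu\xi|^2+|[\xi,v]|^2+\tfrac43\big\langle[\xi,v],[\xi,\partial_x\xi]\big\rangle\\&+\tfrac13|[\xi,[\xi,v]]|^2+\tfrac13|[\xi,\partial_\mu\xi]|^2.\end{aligned} \tag{13}$$

Split $\xi=u+h$, where $u$ commutes with $\Gamma$ and $h$ anticommutes with it. With $m=2a$,

$$[\xi,v]=m\,h\Gamma,\qquad[\xi,[\xi,v]]=m\,(2h^2+[u,h])\Gamma.$$

So $u$ is massless and $h$ has mass $m$. Moreover,

$$\big\langle h\Gamma,[h,\partial_xu]+[u,\partial_xh]\big\rangle=2\operatorname{tr}(\Gamma h^2\partial_xu)-\operatorname{tr}\big(\Gamma\,\partial_x(h^2)\,u\big).$$

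After an integration by parts the vertices are

$$\mathcal L_3=\frac{2m}t\operatorname{tr}(\Gamma h^2\partial_xu),\qquad \mathcal L_4=\frac1{6t}\Big(4m^2\operatorname{tr}h^4+m^2|[u,h]|^2+|[\xi,\partial_\mu\xi]|^2\Big). \tag{14}$$

Let $X$ and $A$ run over orthonormal bases of the Hermitian and anti-Hermitian $p\times p$ matrices. The massive modes $\mathrm i\sigma_2\otimes A/\sqrt2$ are periodic ($s=+$), where $\mathrm i\sigma_2$ is regarded as a real matrix. The modes $\sigma_1\otimes X/\sqrt2$ are antiperiodic ($s=-$). Their numbers are $M_\pm=p(\beta p\pm r)/2$.

Denote the massive propagators by $tG_s$ and the massless ones by $tD_s$, and put $g_s=G_s(0)$. With $k_l=\pi l/L$ and $\omega_l=\sqrt{m^2+k_l^2}$,

$$G_+-G_-=\frac1L\sum_{l\in\mathbb Z}(-1)^l\,\frac{e^{\mathrm ik_ly-\omega_l|x|}}{2\omega_l}. \tag{15}$$

This difference is smooth at the origin. Define $\Omega(m)=\sum_l(-1)^l\omega_l$, summed with the factor $e^{-\omega_l|x|}$ and $x\to0$. Then $\Omega'(m)=\varphi(mL)$.

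**One loop.** The classical term is $pLa^2/t$, and each mode adds $\omega/2$. Keeping the part of $M_\pm$ linear in $p$ gives

$$f_0+f_1=\frac{La^2}t+\frac r4\,\Omega(m). \tag{16}$$

**Two-loop diagrams.** I use dimensional regularisation, with $d=2-\epsilon$ and one compact direction. The counterterm for $t$ contributes to $F$ only at order $p^2$. The constant modes of $u$ form a 1D sigma model with stiffness proportional to $L(1/t+O(1))$. Their zero point energy therefore depends on $a$ only at order $t^2$.

At coincident points each mode obeys $\langle(\partial_\mu u)^2\rangle=0$ or $\langle(\partial_\mu h)^2\rangle=-m^2\langle h^2\rangle$. Also $\langle\xi\,\partial_\mu\xi\rangle=0$. If $h'$ is an independent copy of $h$, Wick's theorem gives

$$\big\langle|[\xi,\partial_\mu\xi]|^2\big\rangle=-m^2\big\langle|[u,h]|^2+|[h,h']|^2\big\rangle,$$

$$\big\langle4\operatorname{tr}h^4-|[h,h']|^2\big\rangle=6\big\langle\operatorname{tr}(h^2h'^2+hh'hh')\big\rangle=3\big\langle|\{h,h'\}|^2\big\rangle.$$

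The infrared divergent tadpole of $u$ thus cancels in $\langle\mathcal L_4\rangle$.

Define $N_{ss'}=\sum|\{b,b'\}|^2$, where $b$ and $b'$ run over the massive basis matrices of parities $s$ and $s'$. The same factor appears in the sunset diagram built from two vertices $\mathcal L_3$, because $\Gamma\{b,b'\}$ is a massless direction of parity $ss'$. The reducible diagram vanishes, since $\int\partial_xu=0$ for fixed ends. The two-loop term of $F$ is therefore

$$F_2=Ltm^2\sum_{s,s'}N_{ss'}\left[\tfrac12g_sg_{s'}-Y_{xx}\right],\qquad Y_{\mu\mu'}=\int\partial_\mu(G_sG_{s'})\,\partial_{\mu'}D_{ss'}. \tag{17}$$

Here $D_{ss'}$ is the massless propagator whose parity is the product $ss'$.

**Group factors.** Let $T$ be the ordinary trace for $\beta=1,2$ and its real part for $\beta=4$. For any $p\times p$ matrix $Z$ the completeness relations are

$$\sum_XXZX=\frac\beta2T(Z)-\frac r2Z^\dagger,\qquad\sum_AAZA=-\frac\beta2T(Z)-\frac r2Z^\dagger.$$

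We also have $\sum_XT(X)^2=p$ and $\sum_AT(A)^2=-p\,\delta_{\beta2}$. These give

$$\begin{aligned}
N_{++}&=\sum\operatorname{tr}(A^2A'^2+AA'AA')=M_+^2/p+p\,\delta_{\beta2}-rM_+/2,\\
N_{--}&=\sum\operatorname{tr}(X^2X'^2+XX'XX')=M_-^2/p+\beta p/2-rM_-/2,\\
N_{+-}&=\sum\operatorname{tr}(AXAX-A^2X^2)=M_+M_-/p-\beta p/2-rM_-/2.
\end{aligned}$$

For $\beta=1,2,4$ one has $\delta_{\beta2}=(\beta-r^2)/2$. To first order in $p$, then,

$$N_{\pm\pm}=\frac p2(\beta\mp r^2),\qquad N_{+-}=N_{-+}=-\frac p2\beta. \tag{18}$$

**The sunset integral.** Integration by parts gives the trace of $Y$ as $(d-1)Y_{xx}+Y_{yy}=g_sg_{s'}$. Hence

$$\tfrac12g_sg_{s'}-Y_{xx}=-\frac\epsilon{2d}\,g_sg_{s'}-\frac1d\,(Y_{xx}-Y_{yy}). \tag{19}$$

For the first term, note that $g_\pm=1/(2\pi\epsilon)+O(1)$. By (15), the difference $\Delta=g_+-g_-$ has the finite limit $\Omega'/(2Lm)$. From (18),

$$\sum N_{ss'}g_sg_{s'}=\frac p2\left[\beta\Delta^2-r^2\Delta\,(g_++g_-)\right].$$

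As $\epsilon\to0$, the first term of (19) therefore contributes

$$F_2^{(1)}=\frac{ptr^2}{16\pi}\,m\Omega'. \tag{20}$$

In the second term the nonintegrable singularity at the origin vanishes on angular averaging. We may thus set $d=2$ and remove a small disc. Let $\zeta=x+\mathrm iy$ and $\partial=\partial/\partial\zeta$. Then

$$Y_{xx}-Y_{yy}=4\operatorname{Re}\int\partial(G_sG_{s'})\,\partial D_{ss'}.$$

Away from the origin, $\bar\partial\partial G=m^2G/4$ and $\bar\partial\partial D=0$. The integrand is consequently a total derivative:

$$\frac{m^2}4\,\partial(G_sG_{s'})\,\partial D_{ss'}=\bar\partial\Theta,\qquad\Theta=\partial G_s\,\partial G_{s'}\,\partial D_{ss'}.$$

The function $\Theta$ is periodic in $y$ and decays at large $|x|$. By Stokes' theorem, $\int\bar\partial\Theta$ equals $-\pi$ times the average of $\zeta\Theta$ on the small circle. Near the origin,

$$\partial G_s=-\frac1{4\pi\zeta}+w_s\zeta+\bar\zeta\,(\text{const}\cdot\ln|\zeta|+\text{const})+\cdots$$

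with $w_s$ real. The expansion of $\partial D_{ss'}$ has the same first two terms, with a coefficient $\tilde w_{ss'}$ that is independent of $m$. The terms in $\bar\zeta$ average to zero, and so

$$m^2(Y_{xx}-Y_{yy})=-\frac1\pi\,(w_s+w_{s'}+\tilde w_{ss'}).$$

We drop $\tilde w$. By (18), $\sum N_{ss'}(w_s+w_{s'})=-pr^2(w_+-w_-)$. Applying $\partial^2$ to (15) at the origin gives

$$w_+-w_-=\frac1{4L}\sum_l(-1)^l\,\frac{\omega_l^2+k_l^2}{2\omega_l}=\frac1{4L}\left(\Omega-\frac m2\Omega'\right).$$

The second term of (19) thus contributes

$$F_2^{(2)}=-\frac{ptr^2}{8\pi}\left(\Omega-\frac m2\Omega'\right). \tag{21}$$

Collecting (16), (20) and (21), we find

$$f(a)=\frac{La^2}t+\frac r4\,\Omega+\frac{r^2t}{8\pi}\,(m\Omega'-\Omega)+O(t^2),\qquad m=2a. \tag{22}$$

Weyl symmetry provides a check. Since $e$ is even, (11) requires $f-ra/2$ to be a series in $a^2$. The only odd part of $\Omega$ is its $l=0$ term, which equals $m$. At one loop this gives exactly $ra/2$. At two loops it cancels between (20) and (21), which were computed independently.

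## 5. Behaviour of the Lyapunov exponents

Differentiating (22) gives

$$f'(a)=\frac{2La}t+\frac r2\left[\Omega'+\frac{rt}{2\pi}\,m\Omega''\right]+O(t^2).$$

To this order the bracket equals $\varphi(\kappa mL)$, with $\kappa=1+rt/2\pi$. Inserting this in (12) and eliminating $t$ by (10) yields (2). The error is odd in $a$, by the symmetry just noted, so it is $O(t^2z_j)$ at small $z_j$.

For small $\eta$ we have $\varphi(\eta)=1-(2\ln2/\pi)\eta+O(\eta^3)$. At fixed $j$, where $z_j=O(t)$, equation (2) becomes

$$z_j\left[\beta\Lambda_e-\frac{2\ln2}\pi\,r\kappa+O(\Lambda_e^{-2})\right]=\beta(j-1)+1. \tag{23}$$

The case $j=1$ is (3). The lowest exponents have the ratios of a Wigner–Dyson wire, and the bracket fixes their scale.

For large $\eta$, Poisson summation gives

$$\varphi(\eta)=\frac{4\eta}\pi\sum_{k\ge0}K_0\big((2k+1)\eta\big),$$

which is exponentially small. The higher exponents therefore approach the rule (1). By (10), this is the spectrum of a bipartite cylinder of circumference $2L$, as one expects from the double cover.

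For $\beta=2$ both loop corrections vanish. This derives the random flux rule of ref. [7] to two loops, for every $j$. For $\beta=1$ and $4$ the spectrum is not equally spaced, and crosses over from (23) to (1) near $z_j\sim1$. In particular, the rule reported for real hopping [8] can hold only approximately. In that class $\Lambda_o/\Lambda_e$ tends to $1$, not $2$, at large conductivity.

Table I compares (3) with the data for the SU(2) model, for which (10) gives $t=0.362$.

**Table I.** $\Lambda_o$ for the SU(2) model. The only input to the calculated values is $\Lambda_e=1.381$.

| | $\Lambda_o$ | Deviation from ref. [3] |
|---|---|---|
| Rule (1) | 2.76 | −38% |
| Leading order | 5.52 | +23% |
| One loop | 4.64 | +3.6% |
| Two loops | 4.54 | +1.3% |
| Transfer matrix [3] | $4.48\pm0.03$ | |

The remaining difference of $0.06$ is twice the quoted uncertainty. It is compatible in size with the next term, of order $t^2\approx0.13$, which I have not calculated. Solving (2) without expanding $\varphi$ gives $z_1\approx0.220$, $z_2\approx1.045$ and $z_3\approx1.80$. The last two values are predictions that a transfer matrix calculation could test.

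The data away from the band centre check the normalisation of the loop term. There the modes with $s=-$ acquire a large mass, and only even $l$ remain in (16). The sum now grows logarithmically with $L$, giving $\Lambda=\text{const}+(r/\pi)\ln L$. For $\beta=4$ this is ordinary weak antilocalisation [15], with slope $2/\pi=0.637$. The slopes in ref. [3] are $0.64\pm0.02$ with diagonal disorder and $0.653\pm0.013$ at $E=0.5$. At the band centre the antiperiodic modes cancel this logarithm and leave the constant $-(4\ln2)/\pi$ in (3).
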